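\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mJ}{\mathcal J}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pui}{\langle\!\langle T^{-1}\rangle\!\rangle}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title{A classification result for steady and rotating\\
3D capillary drops with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

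\begin{document}
\maketitle

\begin{abstract}
We study a 3D drop of ideal fluid with surface tension $\sigma$ and constant
vorticity $(0,0,\alpha)$, $\alpha\neq0$. Baldi, La Manna and La Scala proved that
a steady convex drop is axisymmetric when $\alpha^2/\sigma$ is below a threshold
depending on its size. We show that every steady drop with $C^2$ boundary is
axisymmetric, with no assumption on the parameters, the convexity or the topology.
The drop is either a member of the classical family of rigidly rotating drops of
spherical type, or a solid torus of revolution. In the second case the rotation
need not be rigid, as we show by examples. We then treat drops whose shape turns
with an arbitrary constant angular velocity, and we prove that they are either
steady or in rigid motion. The proofs rest on a local rigidity theorem, which uses
only a small piece of the free surface and is obtained by complexification and
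Puiseux expansions.
\end{abstract}

\tableofcontents

\section{Introduction}

A drop of incompressible inviscid fluid, held together by surface tension and
having constant vorticity, is governed by the system
\begin{equation}\label{eq:euler}
\begin{cases}
\pa_t u+\la u,\nabla\ra u+\nabla p=0 & \text{in }\Om_t,\\
\div u=0,\quad \curl u=\alpha e_3 & \text{in }\Om_t,\\
p=\sigma H_{\pa\Om_t},\quad V_t=\la u,\nu\ra & \text{on }\pa\Om_t.
\end{cases}
\end{equation}
The fluid fills the bounded open set $\Om_t\subset\R^3$, and has velocity $u$ and
pressure $p$. We write $\nu$, $H_{\pa\Om_t}$, $V_t$ for the outer unit normal, the
mean curvature and the normal velocity of the free surface. Throughout the paper
$\sigma>0$ and $\alpha\neq0$ are constants, and
\[
x=(x',x_3),\qquad r=|x'|,\qquad \mJ x=(-x_2,x_1,0).
\]
We determine the structure of the solutions of \eqref{eq:euler} that are independent
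of time, either in the fixed frame or in a uniformly rotating one. The two
situations are presented in turn.

\subsection{Classification of time-independent solutions}

A time-independent solution satisfies
\begin{equation}\label{eq:steady}
\begin{cases}
\la u,\nabla\ra u+\nabla p=0,\quad \div u=0,\quad \curl u=\alpha e_3 & \text{in }\Om,\\
p=\sigma H_{\pa\Om},\quad \la u,\nu\ra=0 & \text{on }\pa\Om.
\end{cases}
\end{equation}
Two rigidity results are known for this problem, both due to Baldi, La Manna and
La Scala, and both for convex $\Om$. Let $\pi R^2$ be the area of the equatorial
section of the drop. In \cite{BLL1} the solution is shown to be axisymmetric if
$\alpha^2R^3\le\sqrt2\,\sigma$. In \cite{BLL2} the same conclusion is reached for
$\alpha^2R^3<\frac{64}{3}\sigma$, provided that the equatorial section is close
enough to a disc in the $C^2$ norm.

We remove all these restrictions. Our only hypothesis is that
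\begin{equation}\label{eq:hyp}
\Om \text{ is bounded, open and connected, with $C^2$ boundary,}\qquad
u,p\in C^1(\Om)\cap C(\overline\Om).
\end{equation}
In particular, $\Om$ may a priori have handles and cavities.

\begin{theorem}\label{thm:steady}
Let $\alpha\ne0$, $\sigma>0$, and let $(\Om,u,p)$ satisfy \eqref{eq:steady},
\eqref{eq:hyp}. Then, after a translation, there are $\kappa,c\in\R$ and $R>0$ such that
\begin{gather}
u=\Big(\frac\alpha2+\frac{\kappa}{r^2}\Big)\mJ x,\qquad
p=c+\frac{\alpha^2r^2}{8}+\alpha\kappa\log r-\frac{\kappa^2}{2r^2},\label{eq:up}\\
\Om=\{x: x'\in D,\ |x_3|<F(r)\},\qquad
F(r)=\int_r^R\frac{N(s)}{\sqrt{1-N(s)^2}}\,ds,\label{eq:shape}
\end{gather}
and one of the following holds.
\begin{itemize}
\item[$(i)$] $D$ is the disc $\{r<R\}$, $\kappa=0$, and
\begin{equation}\label{eq:N}
N(r)=\frac rR+\frac{\alpha^2}{32\sigma}\,r(r^2-R^2).
\end{equation}
\item[$(ii)$] $D$ is an annulus $\{R_0<r<R\}$ with $R_0>0$, $\pa\Om$ is a torus, and
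\[
\sigma(rN)'=rp,\qquad N(R_0)=-1,\qquad N(R)=1.
\]
\end{itemize}
Up to translations, the solutions with convex domain are exactly those given by
$(i)$ with $\alpha^2R^3\le32\sigma$, one for each such $R$.
\end{theorem}

\begin{remark}[\emph{Comparison with the known thresholds}]
Convex drops exist for $0<\alpha^2R^3/\sigma\le32$. Theorem \ref{thm:steady} gives
uniqueness in this whole interval, with no closeness assumption. It also covers
the nonconvex drops, dimpled at the poles, that appear beyond the value $32$, and
it excludes cavities and boundaries of genus at least two.
\end{remark}

Solutions of type $(ii)$ with $\kappa=0$ were constructed by Gulliver \cite{Gu}, see
also Hynd and McCuan \cite{HM}. The next result shows that the parameter $\kappa$
cannot be dropped from the classification.

\begin{theorem}\label{thm:tori}
Let $\alpha\neq0$, $\sigma>0$. For every small enough $\varepsilon>0$, problem
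\eqref{eq:steady} has a solution of type $(ii)$ with $\kappa\ne0$ and
$R/R_0=(1+\varepsilon)/(1-\varepsilon)$.
\end{theorem}

\subsection{Rigidity result for uniformly rotating solutions}

Let $\omega\in\R$. The domain $e^{\omega t\mJ}\Om$, with velocity
$e^{\omega t\mJ}u(e^{-\omega t\mJ}x)$ and pressure $p(e^{-\omega t\mJ}x)$, solves
\eqref{eq:euler} if and only if
\begin{equation}\label{eq:rot}
\begin{cases}
\la u-\omega\mJ x,\nabla\ra u+\omega\mJ u+\nabla p=0,\quad \div u=0,\quad
\curl u=\alpha e_3 & \text{in }\Om,\\
p=\sigma H_{\pa\Om},\quad \la u-\omega\mJ x,\nu\ra=0 & \text{on }\pa\Om.
\end{cases}
\end{equation}
For $\omega=0$ this is \eqref{eq:steady}.

\begin{theorem}\label{thm:rot}
Let $\alpha\neq0$, $\sigma>0$, $\omega\ne0$, and let $(\Om,u,p)$ satisfy
\eqref{eq:hyp}, \eqref{eq:rot}. Then at least one of the following holds.
\begin{itemize}
\item[$(a)$] The fluid moves as a rigid body: $\omega=\alpha/2$, $u=\omega\mJ x$, and
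$\sigma H_{\pa\Om}-\alpha^2r^2/8$ is constant on $\pa\Om$.
\item[$(b)$] Up to a vertical translation, $(\Om,u,p)$ is one of the axisymmetric
solutions of Theorem \ref{thm:steady}, so that the motion is independent of time.
\end{itemize}
\end{theorem}

\begin{remark}[\emph{No rotating waves}]
By Theorem \ref{thm:rot}, no wave of permanent form can travel around the drop
relative to the fluid, whatever its amplitude and speed. Such waves do exist for
3D irrotational drops \cite{BJL} and for 2D drops with constant vorticity \cite{LaS}.
\end{remark}

\begin{remark}[\emph{What is not covered}]
Alternative $(a)$ is the classical equation of the rotating drop, whose
nonaxisymmetric branches are studied in \cite{Ch,BS}. We do not classify its
solutions, nor the solutions of \eqref{eq:euler} with general time dependence.
\end{remark}

\medskip
\underline{\emph{Sketch of the proof}}.
The velocity in the rotating frame has a stream function $\psi(x')$ with constant
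Laplacian. Where the free surface is a graph, its height is a function of $\psi$,
and the Young--Laplace law becomes a second equation for $\psi$ on an open subset
of the plane. For steady convex drops this reduction is due to \cite{BLL1}, where
$\psi$ is, up to normalization, the torsion function of the equatorial section.
The papers \cite{BLL1,BLL2} then pass to the limit at the equator and study a
boundary problem of Serrin type \cite{Se}. This is where their thresholds arise.

Here we keep both equations in the interior, and we prove that they force the
level curves of $\psi$ to be concentric circles or parallel lines (Theorem
\ref{thm:local}). In complex coordinates $z,w$, the gradient of $\psi$ is described
by two holomorphic functions $f(z)$, $g(w)$. If $|\nabla\psi|$ is not constant along
the level curves, the slope of the surface is an algebraic function of quantities
that depend on $z$ alone or on $w$ alone. This allows us to send $f$, or its
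primitive, to infinity in a formal sense while $w$ remains free. The leading terms
of the resulting expansions depend on $w$ in incompatible ways. Analyticity then
spreads the local symmetry to the whole drop, and an \textsc{ode} argument gives
its shape.

\medskip
\underline{\emph{Related literature}}.
The profiles \eqref{eq:N}, and the first integral that produces them, are classical,
see Chandrasekhar \cite{Ch} and L\'opez \cite{Lo}. For their stability see also the
recent paper \cite{AMW}. The fact that constant vorticity makes the velocity
invariant in the direction of the vorticity underlies the rigidity results for
water waves in \cite{CK,Wa,CFWW}. Analyticity is used in a different way in
\cite{EHSX} to classify planar steady flows. Treating $z$ and $\bar z$ as independent
variables is a standard device for elliptic equations \cite{Ve}, and the comparison
of dominant terms at a singularity is in the spirit of the Kovalevskaya--Painlev\'e
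test. The last step in the proof of Theorem \ref{thm:local} is the planar case of
the description of isoparametric functions by Levi-Civita and Segre \cite{LC,Sg}.

\medskip
\underline{\emph{Structure of the paper}}.
Section \ref{sec:prel} collects the algebraic tools. Section \ref{sec:stream} reduces
\eqref{eq:rot} to a planar overdetermined system, whose rigidity is proved in
Section \ref{sec:local}. Theorems \ref{thm:steady}, \ref{thm:tori} and \ref{thm:rot}
are proved in Section \ref{sec:global}.

\section{Notations and preliminary results}\label{sec:prel}

The mean curvature is the sum of the principal curvatures, and equals $2$ on the
boundary of the unit ball. For the subgraph of a function $h(x')$ it is
\[
H(h):=-\div\Big(\frac{\nabla h}{\sqrt{1+|\nabla h|^2}}\Big).
\]
We also write $\mJ$ for the rotation $(x_1,x_2)\mapsto(-x_2,x_1)$ of the plane.

Given a field $E$, let $E\Pui$ be the field of formal Puiseux series
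$X=\sum_jc_jT^j$, $c_j\in E$, whose exponents are rational, bounded from above,
and have a common denominator. The largest exponent with $c_j\ne0$ is $\deg X$,
and that $c_j$ is the \emph{leading coefficient}. We set $\deg0=-\infty$. The symbol
$o(1)$ stands for any series of negative degree. No convergence is involved.

\begin{theorem}[Newton--Puiseux; see \cite{Wk}, Chapter IV]\label{thm:NP}
If $E$ is algebraically closed and has characteristic zero, then $E\Pui$ is
algebraically closed.
\end{theorem}

We use two further standard facts, see \cite[Chapter VIII]{La}. First, the tensor
product over $\CC$ of two fields containing $\CC$ is an integral domain. Second, in
characteristic zero a derivation extends to any algebraic extension, and two
derivations that agree on a subfield agree on every element algebraic over it.

The next lemma gives a precise meaning to the operation of sending a function of
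$z$ to infinity while $w$ remains free. The compositum $KM$ is taken in the field
of meromorphic germs at a point $(z_0,w_0)\in\CC^2$.

\begin{lemma}\label{lem:embed}
Let $K$ be a field generated over $\CC$ by finitely many meromorphic germs in $z$
at $z_0$. Let $\mB$ be a transcendence basis of $K$ over $\CC$, and let $T\in\mB$.
Let $M$ be the field of all meromorphic germs in $w$ at $w_0$, and let $y$ be a
meromorphic germ at $(z_0,w_0)$ which is algebraic over $KM$.

Then there are an algebraically closed field $E\supset M$, a derivation of $E$
extending $\pa_w$, with field of constants $\mC$, and an embedding of $KM(y)$ into
$E\Pui$, such that:
\begin{itemize}
\item[$(i)$] $T$ is sent to the variable $T$, the other elements of $\mB$ are sent
into $\mC$, and each element of $M$ is sent to itself;
\item[$(ii)$] the series of every element of $K$ has all its coefficients in $\mC$;
\item[$(iii)$] $\pa_w$ acts coefficient by coefficient, so that $\deg X_w\le\deg X$;
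\item[$(iv)$] $\mC$ is algebraically closed, and elements of $M$ that are linearly
(or algebraically) dependent over $\mC$ are so over $\CC$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k$ be an algebraic closure of $\CC(\mB\setminus\{T\})$. By Theorem \ref{thm:NP},
the inclusion of $\CC(\mB)$ in $k\Pui$ extends to $K$. Let $E$ be an algebraic
closure of the fraction field of $k\otimes_\CC M$, and extend the derivation
$1\otimes\pa_w$ to $E$. Then $k\subset\mC$.

Consider a finite sum $\sum X_iY_i$, with $X_i\in K$ and with $Y_i\in M$ linearly
independent over $\CC$. It vanishes as a germ only if all $X_i=0$, as one sees by
fixing $z$. It vanishes in $E\Pui$ only if all $X_i=0$, because the $Y_i$ are linearly
independent over $k$. Hence, in both fields, the ring generated by $K$ and $M$ is
$K\otimes_\CC M$. This gives an embedding of $KM$ satisfying $(i)$--$(iii)$. It extends
to $KM(y)$ by Theorem \ref{thm:NP}, and $(iii)$ persists because $y$ is algebraic
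over $KM$.

The derivation vanishes on $\mC$, hence on every element algebraic over $\mC$, so
$\mC$ is algebraically closed. Elements of $M$ that are linearly dependent over $\mC$
have zero Wronskian, and therefore they are linearly dependent over $\CC$. Applying
this to monomials gives the statement on algebraic dependence.
\end{proof}

\section{Stream function and constant vorticity}\label{sec:stream}

In this section $(\Om,u,p)$ satisfies \eqref{eq:hyp}, \eqref{eq:rot} for some
$\omega\in\R$, possibly zero. We set
\[
v:=u-\omega\mJ x,\qquad \gamma:=\alpha-2\omega,
\]
so that $\div v=0$ and $\curl v=\gamma e_3$ in $\Om$, and $\la v,\nu\ra=0$ on $\pa\Om$.

\begin{lemma}\label{lem:stream}
There is a real analytic function $\psi$ on $\Om$ such that
\begin{equation}\label{eq:stream}
\pa_3\psi=0,\qquad v=\mJ\nabla\psi,\qquad \Delta\psi=\gamma,\qquad
p=\alpha\psi-\tfrac12|\nabla\psi|^2+\tfrac12\omega^2|x'|^2.
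\end{equation}
\end{lemma}

\begin{proof}
Since its divergence and curl are constant, $v$ is harmonic in the sense of
distributions, hence analytic. By the first equation in \eqref{eq:rot}, so is $p$.
Using $\la v,\nabla\ra v=\frac12\nabla|v|^2+\gamma\mJ v$, that equation becomes
\[
\alpha\mJ v+\nabla\big(p+\tfrac12|v|^2-\tfrac12\omega^2|x'|^2\big)=0.
\]
Define $\alpha\psi$ as the function in parentheses. Then $\nabla\psi=-\mJ v$, that is,
$\pa_3\psi=0$ and $(v_1,v_2)=(-\pa_2\psi,\pa_1\psi)$. In particular
$\pa_3v_1=\pa_3v_2=0$ and $\pa_1v_1+\pa_2v_2=0$. The equations for $\curl v$ and
$\div v$ now give $\Delta\psi=\gamma$ and $\nabla v_3=0$. At a highest point of
$\overline\Om$ one has $\nu=e_3$, so the constant $v_3$ is zero.
\end{proof}

\begin{lemma}\label{lem:patch}
Suppose that $v\not\equiv0$. Then there are a disc $U\subset\R^2$, an open interval
$I$ and a $C^2$ function $h:U\to I$ such that
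$\Om\cap(U\times I)=\{x\in U\times I:x_3<h(x')\}$. On this set $\psi$ depends only on
$x'$, the gradients $\nabla\psi$, $\nabla h$ do not vanish in $U$, and
\begin{equation}\label{eq:local}
\begin{cases}
\Delta\psi=\gamma,\qquad \la\mJ\nabla\psi,\nabla h\ra=0,\\
\sigma H(h)=\alpha\psi-\frac12|\nabla\psi|^2+\frac12\omega^2|x'|^2
\end{cases}
\quad\text{in }U.
\end{equation}
\end{lemma}

\begin{proof}
At a maximum point of $x_1+x_3$ on $\overline\Om$ the normal is $(1,0,1)/\sqrt2$. In a
small cylinder $U\times I$ around that point, $\Om$ is therefore the subgraph of a
function $h$ with $\nabla h\ne0$. The vertical sections of the subgraph are
intervals, so $\psi,v,p$ depend only on $x'$ there, and by continuity also on the
graph. Thus \eqref{eq:stream} and the boundary conditions give \eqref{eq:local}.
Since $v$ is analytic and $\Om$ is connected, $\nabla\psi\not\equiv0$ in $U$. We replace
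$U$ with a smaller disc where $\nabla\psi\neq0$.
\end{proof}

\section{A local overdetermined problem and rigidity}\label{sec:local}

This section is devoted to the following result, in which no condition is imposed
on $\pa U$.

\begin{theorem}[Local rigidity]\label{thm:local}
Let $\alpha\ne0$, $\sigma>0$, $\omega\in\R$, $\gamma=\alpha-2\omega$. Let
$\psi,h\in C^2(U)$ solve \eqref{eq:local} in a disc $U$, with $\nabla\psi$ and $\nabla h$
nowhere zero. Then, in some smaller disc, either
\begin{equation}\label{eq:radial}
\psi=\frac\gamma4|x'-x_*|^2+\kappa\log|x'-x_*|+\mathrm{const}
\end{equation}
for some $x_*\in\R^2$ and $\kappa\in\R$, or
\begin{equation}\label{eq:shear}
\psi=\frac\gamma2\la e,x'\ra^2+\kappa\la e,x'\ra+\mathrm{const}
\end{equation}
for some unit vector $e\in\R^2$ and $\kappa\in\R$.
\end{theorem}

Dividing $\psi,\alpha,\omega,\gamma$ by $\sqrt\sigma$, we may assume in this section
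that $\sigma=1$. The main point is to show that $|\nabla\psi|$ is constant along the
level curves of $\psi$. In Subsection \ref{sub:complex} we write the system in complex
form. In Subsections \ref{sub:alg} and \ref{sub:main} we show that the opposite
assumption is contradictory.

\subsection{The equations in complex form}\label{sub:complex}

The function $\psi$ is analytic. The gradients of $h$ and $\psi$ are parallel and
nonzero, so after shrinking $U$ we have $h=\tilde h(\psi)$, with $\tilde h\in C^2$ and
$\tilde h'\ne0$. Restrict the last equation in \eqref{eq:local} to a segment transversal
to the level curves, parametrized by $\psi$. We obtain an analytic second order
\textsc{ode} for $\tilde h$, linear in $\tilde h''$, in which the coefficient of
$\tilde h''$ is $-|\nabla\psi|^2(1+\tilde h'^2|\nabla\psi|^2)^{-3/2}\ne0$. Hence $\tilde h$
is analytic. The analytic functions
\[
y:=\frac{\sqrt{1+|\nabla h|^2}}{\tilde h'(\psi)},\qquad m:=\frac1{(\tilde h')^2}
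\]
satisfy
\begin{equation}\label{eq:y}
y^2=|\nabla\psi|^2+m(\psi),\qquad H(h)=-\div(\nabla\psi/y).
\end{equation}

We extend all functions holomorphically to a complex neighbourhood of a point of
$U$, and we use the independent variables
\[
z=\tfrac12(x_1+ix_2),\qquad w=\tfrac12(x_1-ix_2).
\]
Then $\pa_z=\pa_1-i\pa_2$, $\pa_w=\pa_1+i\pa_2$, $\Delta=\pa_z\pa_w$ and $|x'|^2=4zw$.
Since $\psi$ is real and $\Delta\psi=\gamma$,
\[
\psi=\gamma zw+A(z)+B(w),\qquad B(w)=\overline{A(\bar w)},
\]
with $A$ holomorphic. We put
\[
f:=A',\qquad g:=B',\qquad a:=\psi_z=\gamma w+f,\qquad b:=\psi_w=\gamma z+g,
\]
so that $|\nabla\psi|^2=ab$. By conjugation, every polynomial relation over $\CC$ among
$w,g,g'$ gives one among $z,f,f'$, with conjugate coefficients, and conversely.
We also define
\begin{equation}\label{eq:Pi}
\Pi:=ab-2\alpha\psi-4\omega^2zw=fb-2\alpha A+G,\qquad
G:=\gamma wg-2\alpha B-\alpha^2zw.
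\end{equation}
The two expressions of $\Pi$ agree because $\gamma^2-2\alpha\gamma-4\omega^2=-\alpha^2$.
Finally, let
\[
\mD:=b\,\pa_z-a\,\pa_w,\qquad Q:=\mD(ab)=b^2f'-a^2g'.
\]
The derivation $\mD$ annihilates all functions of $\psi$. Our goal is to prove that
$Q\equiv0$.

\begin{lemma}\label{lem:identities}
Let $\mu:=(2yy_w-ag')/b$. Then
\begin{gather}
ay_w+by_z=2\gamma y-\Pi y^2,\qquad 2y(by_z-ay_w)=Q,\label{eq:I0}\\
2\Pi y^3+Q=4\gamma y^2-4ayy_w,\label{eq:I1}\\
b^3f''-a^3g''=-Q\,(2y^3+3\Pi y+2\mu-2\gamma)+8\omega^2y^3(wg-zf).\label{eq:I2}
\end{gather}
Moreover $\mu=m'(\psi)+\gamma$, and
\begin{equation}\label{eq:I3}
\begin{split}
b^4(af''-f'^2)={}&-Q\,\big\{2(ab-\Pi)y^3+3ab\,\Pi y+4\gamma y^2-2\gamma ab\big\}\\
&+a^4(bg''-g'^2)+8\omega^2ab\,y^3(wg-zf).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:y}, the last equation in \eqref{eq:local} reads $(a/y)_w+(b/y)_z=\Pi$.
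Since $a_w=b_z=\gamma$, this is the first identity in \eqref{eq:I0}. The second one
follows by applying $\mD$ to $y^2=ab+m(\psi)$. Eliminating $y_z$ between them gives
\eqref{eq:I1}.

Applying $\pa_w$ to $y^2=ab+m(\psi)$ gives $\mu=m'(\psi)+\gamma$, so $\mD\mu=0$.
Substituting $2yy_w=ag'+b\mu$ in \eqref{eq:I1}, we get
\begin{equation}\label{eq:I1bis}
b^2f'+a^2g'=4\gamma y^2-2\Pi y^3-2ab\mu.
\end{equation}
We apply $\mD$ to this identity, using
\[
\mD a=bf'-\gamma a,\quad \mD b=\gamma b-ag',\quad 2y\,\mD y=Q,\quad
\mD\Pi=Q-4\omega^2(wg-zf).
\]
The left-hand side gives $b^3f''-a^3g''+2\gamma Q$, and the right-hand side gives
$4\gamma Q-2y^3\mD\Pi-3\Pi yQ-2\mu Q$. This proves \eqref{eq:I2}. To obtain
\eqref{eq:I3}, multiply \eqref{eq:I2} by $ab$ and subtract \eqref{eq:I1bis}
multiplied by $Q$.
\end{proof}

\subsection{Puiseux expansions and the first cases}\label{sub:alg}

From here to the end of Lemma \ref{lem:last} we assume, by contradiction, that
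\begin{equation}\label{eq:absurd}
Q\not\equiv0.
\end{equation}
In particular $f$ and $g$ are not constant. Let $K:=\CC(z,A,f,f',f'')$, and let $M$ be
as in Lemma \ref{lem:embed}.

\begin{lemma}\label{lem:algebraic}
If $f$ is affine, then $\omega\ne0$. In every case $\Pi\not\equiv0$, and $y$ is
algebraic over $KM$.
\end{lemma}

\begin{proof}
Suppose that $f$ is affine and $\omega=0$. Then $\Pi=y^2-m(\psi)-2\alpha\psi$, and
\eqref{eq:I2} gives
\[
5y^3-3\big(m(\psi)+2\alpha\psi\big)y+2m'(\psi)=0.
\]
Applying three times the derivation $(\mD y)^{-1}\mD$, which is well defined by
\eqref{eq:absurd}, we get $30=0$. This proves the first claim.

If $\Pi\equiv0$, then $0=\Pi_{zw}=f'g'-\alpha^2$, so $f'$ is a nonzero constant. Then
$0=\Pi_{zz}=-4\omega f'$, against the first claim. Hence $\Pi\not\equiv0$. Now
\eqref{eq:I3} is a polynomial equation for $y$ over $KM$, and it is nontrivial because
the coefficient of $y$ is $-3ab\,\Pi Q\not\equiv0$.
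\end{proof}

We can therefore apply Lemma \ref{lem:embed}. The choice of $\mB$ and $T$ depends on
which of the following cases occurs.
\begin{itemize}
\item[(I)] $f$ is algebraic over $\CC(z)$ and $A$ is not. We take $\mB=\{z,A\}$ and $T=A$.
\item[(II)] $f$ and $A$ are algebraic over $\CC(z)$. We take $\mB=\{f\}$ and $T=f$.
\item[(III)] $f$ is transcendental over $\CC(z)$. We take any $\mB$ containing $z$ and
$f$, and $T=f$.
\end{itemize}
We identify the elements of $KM(y)$ with their series. In cases (I) and (III), $z$ is
a nonzero element of $\mC$. We write
\[
d:=\deg y,\qquad \ell:=\deg\Pi,\qquad n:=\deg f'.
\]

\begin{lemma}\label{lem:caseI}
Case \textup{(I)} does not occur.
\end{lemma}

\begin{proof}
Here $z,f,f',f''\in\mC$, so $\deg a=\deg b=\deg Q=0$. By \eqref{eq:Pi}, $\ell=1$,
because $\alpha\neq0$. If $d\ge0$, the term $\Pi y^3$ has larger degree than all the
other terms in \eqref{eq:I1}, which is impossible. Hence $d<0$. The right-hand side of
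\eqref{eq:I1} is then $o(1)$, which forces $1+3d=0$. In \eqref{eq:I2} the term
$Q\Pi y$ now has degree $2/3$, while all the others have degree at most $0$, a
contradiction.
\end{proof}

From now on $T=f$, so $a=T+\gamma w$ has degree $1$. In case (II) the field $KM(y)$ is
algebraic over $M(f)$, and therefore
\begin{equation}\label{eq:dz}
\pa_z=f'\,\frac{d}{dT}\quad\text{on }KM(y),
\end{equation}
since the two derivations agree on $M(f)$.

\begin{lemma}\label{lem:z}
One has $\deg z\le0$.
\end{lemma}

\begin{proof}
Suppose that $\delta:=\deg z>0$. Then we are in case (II). Applying \eqref{eq:dz} to
$z$ gives $n=1-\delta$, so $\pa_z$ lowers degrees by at least $\delta$. Since
$\deg b\le\delta$, we have $\deg(by_z)\le d$. Also, $\deg(ay_w)\le1+d$. The two
identities in \eqref{eq:I0} give $\ell\le1-d$ and $\deg Q\le1+2d$, whence
\begin{equation}\label{eq:three}
2\ell+\deg Q\le3.
\end{equation}

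If $f$ is affine, then $\Pi$ and $Q$ are nonzero polynomials in $z$ with coefficients
in $M$, and $\delta=1$. The coefficient of $z^2$ in $\Pi$ is $-2\omega f'$, which is
nonzero by Lemma \ref{lem:algebraic}. Thus $\ell=2$ and $\deg Q\ge0$, against
\eqref{eq:three}.

If $f$ is not affine, then $g''\ne0$. Since $\Pi_{ww}=fg''+G_{ww}$ and $G_{ww}\in M$, we
have $\ell\ge\deg\Pi_{ww}=1$. The series $a^2g'$ has degree $2$ and leading coefficient
$g'\notin\mC$. Its leading term cannot be cancelled by $b^2f'$: if $\gamma\ne0$, the
leading coefficient of $b^2f'$ is in $\mC$, and if $\gamma=0$, its degree is $1-\delta$.
Hence $\deg Q\ge2$, again against \eqref{eq:three}.
\end{proof}

\subsection{Dominant terms and conclusion}\label{sub:main}

We are left with cases (II) and (III), with $\deg z\le0$. We denote by
$b_0,y_0,\Pi_0,Q_0\in E$ the leading coefficients of $b,y,\Pi,Q$. For $X,Y\in E$ we write
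$X\propto Y$ if $X=cY$ with $c\in\mC\setminus\{0\}$.

We have $\deg b=0$ and $b_0\in g+\mC$. In particular $\pa_wb_0=g'\neq0$, so $b_0$ is
transcendental over $\mC$. By \eqref{eq:Pi},
\[
\Pi=gT+(\gamma zf-2\alpha A)+G,
\]
where the term in parentheses is in $K$ and $\deg G\le0$. Hence
\begin{equation}\label{eq:Pi0}
\text{either}\quad \ell>1,\ \ \Pi_0\in\mC,\qquad\text{or}\quad \ell=1,\ \ \Pi_0\in b_0+\mC.
\end{equation}

\begin{lemma}\label{lem:ode}
Suppose that $f'$ is algebraic over $\CC(z,f)$. Then $\deg f''\le\max\{n,2n-1\}$. If
moreover $n>1$, then $ff''/f'^2=n+o(1)$.
\end{lemma}

\begin{proof}
Write $f'=\sum c_jT^j$. In case (III), let $k_0$ be the algebraic closure of $\CC(z)$ in
$\mC$. The field $k_0\Pui$ is algebraically closed and contains $\CC(z,f)$, so it
contains $f'$. On this field consider the derivation given by $d/dz$ acting on the
coefficients, plus $f'\,d/dT$. It agrees with $\pa_z$ on $\CC(z,f)$, hence on $f'$. Thus
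\[
f''=\sum_j\frac{dc_j}{dz}\,T^j+f'\sum_jjc_jT^{j-1}.
\]
In case (II) the same formula holds without the first sum, by \eqref{eq:dz}. Both
claims follow.
\end{proof}

\begin{lemma}\label{lem:balance}
One has $\deg Q=\max\{n,2\}$. If $n>2$, then $Q=b^2f'(1+o(1))$, and if $n\le2$, then
$Q_0=cb_0^2-g'$ for some $c\in\mC$. Moreover,
\begin{gather}
Q=-2\Pi y^3(1+o(1)),\qquad \ell+3d=\deg Q,\qquad \ell+d\ge\tfrac43,\label{eq:B1}\\
\deg\Big(\frac{b^3f''}{Q}+2y^3+3\Pi y\Big)<\max\{3d,\ \ell+d\}.\label{eq:B2}
\end{gather}
\end{lemma}

\begin{proof}
The claims about $Q=b^2f'-a^2g'$ are clear unless the leading terms cancel, that is,
unless $n=2$ and $g'=cb_0^2$ with $c\in\mC\setminus\{0\}$. In that case
$1/b_0+cw\in\mC$. So $1,w,g,wg$ are linearly dependent over $\mC$, hence over $\CC$,
and $g$ is a fractional linear function. It is not affine, because
$g'=cb_0^2\notin\mC$. Thus $f$ is a rational function with a simple pole, and its
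primitive $A$ is transcendental over $\CC(z)$. This is case (I), which has been excluded.

The right-hand side of \eqref{eq:I1} has degree at most $1+2d$. If $d>0$, this is less
than $\ell+3d$. If $d\le0$, it is less than $\deg Q$. In both cases the leading terms of
$2\Pi y^3$ and $Q$ must cancel. This gives the first two claims in \eqref{eq:B1}, and
then $\ell+d=(2\ell+\deg Q)/3\ge4/3$.

By \eqref{eq:I2}, the series in \eqref{eq:B2} equals
\[
\frac{a^3g''}{Q}-2\mu+2\gamma+\frac{8\omega^2y^3(wg-zf)}{Q}.
\]
Since $\deg Q\ge2$ and $\deg\mu\le\max\{2d,1\}$, its degree is at most
$\max\{1,2d,3d-1\}$. Each of these three numbers is less than $\max\{3d,4/3\}$.
\end{proof}

\begin{lemma}\label{lem:regime}
One has $n>2$ and $2d>\ell$.
\end{lemma}

\begin{proof}
Suppose that $n\le2$. Then $3d=2-\ell\le1<\ell+d$. By \eqref{eq:B2}, the series
$b^3f''/Q$ and $-3\Pi y$ have the same leading term, so
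\[
\deg f''=2+\ell+d\ge\tfrac{10}3,\qquad b_0^3\propto Q_0\Pi_0y_0.
\]
We cube the last relation and use $\Pi_0y_0^3\propto Q_0$, which gives
$(cb_0^2-g')^4\,\Pi_0^2\propto b_0^9$. By \eqref{eq:Pi0}, $g'$ is algebraic over
$\mC(g)$. By Lemma \ref{lem:embed}$(iv)$ and conjugation, $f'$ is algebraic over $\CC(f)$.
Lemma \ref{lem:ode} then gives $\deg f''\le3$, a contradiction. Hence $n>2$ and
$Q_0\propto b_0^2$.

Suppose now that $2d\le\ell$, that is, $3d\le\ell+d$. By \eqref{eq:B2}, the series
$b^3f''/Q$ has degree at most $\ell+d$, and so its coefficient of $T^{\ell+d}$ belongs to
$\mC b_0$. Thus \eqref{eq:B2} and \eqref{eq:B1} give
\[
\Pi_0y_0+c_2y_0^3=c_1b_0,\qquad \Pi_0y_0^3=c_3b_0^2,
\]
with $c_1,c_3\in\mC$, $c_3\ne0$, and $c_2\in\{0,\frac23\}$. It follows that
$\Pi_0^2y_0=b_0(c_1\Pi_0-c_2c_3b_0)$. Taking cubes,
\[
c_3\Pi_0^5=b_0\,(c_1\Pi_0-c_2c_3b_0)^3.
\]
By \eqref{eq:Pi0}, $\Pi_0$ is a nonzero polynomial of degree at most one in $b_0$ over
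$\mC$. Since $b_0$ is transcendental over $\mC$, the last equality is an identity of
polynomials in $b_0$. Its right-hand side is divisible by $b_0$, so $\Pi_0\propto b_0$.
The left-hand side then has degree $5$ in $b_0$ and the right-hand side has degree at
most $4$, a contradiction.
\end{proof}

In the remaining regime the leading terms are compatible, and we have to look at the
next order.

\begin{lemma}\label{lem:last}
Assumption \eqref{eq:absurd} is impossible.
\end{lemma}

\begin{proof}
\emph{Step 1: $f'$ is not algebraic over $\CC(z,f)$.}
Since $3d>\ell+d$, \eqref{eq:B2} gives $b^3f''=-2y^3Q(1+o(1))$. As $Q_0\propto b_0^2$, we
get $y_0^3\propto b_0$, and then $\Pi_0\propto b_0$ by \eqref{eq:B1}. In view of
\eqref{eq:Pi0},
\begin{equation}\label{eq:regime}
\ell=1,\qquad \Pi=fb\,(1+o(1)),\qquad d>\tfrac12,\qquad n=1+3d>\tfrac52.
\end{equation}
Hence $b^3f''=(Q^2/\Pi)(1+o(1))=(b^3f'^2/f)(1+o(1))$, that is,
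\begin{equation}\label{eq:one}
ff''/f'^2=1+o(1).
\end{equation}
Since $n>1$, the claim follows from Lemma \ref{lem:ode}. In particular we are in
case (III). Thus $z\in\mC\setminus\{0\}$, $b=b_0$ and $G\in E$.

\emph{Step 2: the next order.}
We multiply \eqref{eq:I3} by $f/(b^4f'^2)$, which has degree $1-2n$. By \eqref{eq:one},
the left-hand side becomes
\[
X+\gamma w+o(1),\qquad X:=\frac{f(ff''-f'^2)}{f'^2}\in K.
\]
On the right-hand side, \eqref{eq:B1} and \eqref{eq:regime} give
\[
-\frac{fQ}{b^4f'^2}=-\frac fQ\,(1+o(1))=\frac{1+o(1)}{2by^3}.
\]
So the terms $4\gamma y^2$ and $-2\gamma ab$ in the braces contribute series of degree at
most $-d$ and $1-3d$. The two terms in the second line of \eqref{eq:I3} contribute series
of degree at most $5-2n$ and $3+3d-2n=2-n$. By \eqref{eq:regime}, these four
contributions are $o(1)$. Finally, $(ab-\Pi)/b=\gamma w+(2\alpha A-G)/b$ by
\eqref{eq:Pi}. The terms $\gamma w$ cancel, and we obtain
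\begin{equation}\label{eq:next}
X=\frac{2\alpha A-G}{b}\,(1+o(1))+\frac{3a\Pi}{2y^2}\,(1+o(1))+o(1).
\end{equation}
The series $a\Pi/y^2$ has degree $2-2d$ and leading coefficient $b/y_0^2\propto y_0$.

\emph{Step 3: conclusion.}
Let $j:=\max\{0,\deg A,2-2d\}$. We compare the coefficients of $T^j$ in \eqref{eq:next},
recalling that those of $X$ and $A$ are in $\mC$.

If $j>0$, we find $c_0=c_1/b+c_2y_0$, with $c_0,c_1,c_2\in\mC$ and $(c_1,c_2)\ne(0,0)$.
Since $b\propto y_0^3$, this is a nontrivial algebraic equation for $y_0$ over $\mC$.
Then $b\in\mC$, which is false.

If $j=0$, we find $c_0=(c_1-G)/b+c_2y_0$, with $c_0,c_1,c_2\in\mC$, that is,
\[
\gamma wg-2\alpha B-\alpha^2zw=c_1-c_0b+c_2by_0.
\]
We differentiate in $w$. From $y_0^3\propto b$ we have $(by_0)_w=\frac43y_0g'$, and so
\[
(\gamma-2\alpha)g-\alpha^2z=\big(\tfrac43c_2y_0-c_0-\gamma w\big)\,g'.
\]
The left-hand side is nonzero, because $g\notin\mC$ and
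$\alpha^2z\in\mC\setminus\{0\}$. Hence $g'$ belongs to $\mC(w,g,y_0)$, which is algebraic
over $\mC(w,g)$. By Lemma \ref{lem:embed}$(iv)$ and conjugation, $z,f,f'$ are
algebraically dependent over $\CC$. In case (III), $z$ and $f$ are algebraically
independent, so $f'$ is algebraic over $\CC(z,f)$. This contradicts Step 1.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}}]
By Lemma \ref{lem:last}, $Q\equiv0$, which means that
$\la\mJ\nabla\psi,\nabla|\nabla\psi|^2\ra=0$. Hence, in a small disc,
$|\nabla\psi|=\varphi(\psi)$ for a smooth positive function $\varphi$. Let
$\rho:=\Phi(\psi)$, where $\Phi'=1/\varphi$. Then
\[
|\nabla\rho|=1,\qquad \Delta\rho=\gamma/\varphi(\psi)-\varphi'(\psi).
\]
The curvature $\Delta\rho$ of a level curve of $\rho$ is therefore constant, so the curve
is an arc of a circle or a segment. Near it, $\rho$ is the signed distance from the curve
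plus a constant. Thus $\psi$ is locally a function of $|x'-x_*|$ or of $\la e,x'\ra$.
Solving $\Delta\psi=\gamma$ gives \eqref{eq:radial} or \eqref{eq:shear}.
\end{proof}

\section{Axial symmetry and shape of the drop}\label{sec:global}

\subsection{From local to global symmetry}

\begin{lemma}\label{lem:axis}
Let $(\Om,u,p)$ satisfy \eqref{eq:hyp}, \eqref{eq:rot}, with $\omega\in\R$ and
$v\not\equiv0$. Then, after a horizontal translation if $\omega=0$, the set $\Om$ is
invariant under rotations about the $x_3$-axis and \eqref{eq:up} holds. If $\kappa\ne0$,
then $\overline\Om$ does not meet the axis.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:patch} and Theorem \ref{thm:local}, either \eqref{eq:radial} or
\eqref{eq:shear} holds in an open subset of $\Om$. We regard $e$ and $x_*$ as horizontal
vectors of $\R^3$.

Suppose that \eqref{eq:shear} holds. By analyticity, $v=(\gamma\la e,x\ra+\kappa)\mJ e$ in
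all of $\Om$, with $(\gamma,\kappa)\ne(0,0)$. The relatively open subset of $\pa\Om$ where
$\la\mJ e,\nu\ra\ne0$ is not empty, since it contains the maximum points of
$\la\mJ e,x\ra$. On it $\gamma\la e,x\ra+\kappa=0$, because $\la v,\nu\ra=0$. So this subset
lies in a plane orthogonal to $e$, and $\nu=\pm e$ on it, a contradiction.

Hence \eqref{eq:radial} holds. With $r_*:=|x'-x_*|$, analyticity gives
\[
r_*^2\,v=\big(\tfrac\gamma2r_*^2+\kappa\big)\mJ(x-x_*)\quad\text{in }\Om,
\qquad(\gamma,\kappa)\ne(0,0).
\]
Since $v$ is bounded, $\overline\Om$ does not meet the line $\{r_*=0\}$ when $\kappa\ne0$.
It also follows that \eqref{eq:radial} holds in all of $\Om$. On the relatively open
subset of $\pa\Om$ where $\la\mJ(x-x_*),\nu\ra\ne0$ we have $\frac\gamma2r_*^2+\kappa=0$.
So this subset lies in a cylinder $\{r_*=\mathrm{const}\}$, to which $\mJ(x-x_*)$ is
tangent, and therefore it is empty. Thus $\mJ(x-x_*)$ is tangent to $\pa\Om$ everywhere,
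and $\Om$ is invariant under rotations about $\{r_*=0\}$.

On $\pa\Om$ the functions $\psi$, $|\nabla\psi|$ and $p=\sigma H_{\pa\Om}$ are invariant
under these rotations. By \eqref{eq:stream}, so is $\omega^2|x'|^2$. If $\omega\ne0$, this
forces $x_*=0$. If $\omega=0$, we translate $x_*$ to the origin. Inserting
\eqref{eq:radial} in \eqref{eq:stream} gives \eqref{eq:up}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:steady} and \ref{thm:rot}}]
If $v\equiv0$, then $\gamma=0$, so $\omega=\alpha/2\neq0$, and \eqref{eq:stream} gives
alternative $(a)$ of Theorem \ref{thm:rot}. Otherwise Lemma \ref{lem:axis} applies. Then
\begin{equation}\label{eq:pprime}
p'(r)=\frac1r\Big(\frac{\alpha r}2+\frac\kappa r\Big)^2\ge0,
\end{equation}
the triple $(\Om,u,p)$ solves \eqref{eq:steady}, and it remains to find $\Om$.

\emph{Step 1: the components of $\pa\Om$.}
Each component $\Sigma$ is a compact $C^2$ surface of revolution. Its meridian in the
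half-plane of the variables $(r,x_3)$ is either a simple arc with both ends on the axis,
or a simple closed curve in $\{r>0\}$. Write $\nu=(\sin\theta,\cos\theta)$ in these
variables. With a suitably oriented arc length $s$, we have
$H_{\pa\Om}=\dot\theta+r^{-1}\sin\theta$ and
\begin{equation}\label{eq:meridian}
\dot r=\cos\theta,\qquad \dot x_3=-\sin\theta,\qquad
\dot\theta=\frac{p(r)}\sigma-\frac{\sin\theta}r.
\end{equation}
Hence $\sigma\frac{d}{ds}(r\sin\theta)=rp(r)\dot r$. So $\sin\theta=N(r)$ along the meridian,
for a solution $N$ of $\sigma(rN)'=rp$.

If $\cos\theta(s_0)=0$, uniqueness for \eqref{eq:meridian} gives
\[
r(s_0+s)=r(s_0-s),\qquad x_3(s_0+s)+x_3(s_0-s)=2x_3(s_0).
\]
Thus the meridian is symmetric about the horizontal line through any of its points with
vertical tangent. Such a point exists, where $r$ is largest. A compact set has at most one
horizontal line of symmetry, so all these points lie on the same line. The reflection
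reverses the parameter and the curve is simple. Hence the curve meets that line exactly
once if it is an arc, and exactly twice if it is closed. On each side of the line
$\dot r\neq0$, so $|N|<1$, and the curve is a graph over an interval of values of $r$.
Therefore, up to a vertical translation, $\Sigma$ bounds a set
$\{x'\in D,\ |x_3|<F(r)\}$, where $D$ is a disc in the first case and an annulus in the
second.

If $D$ is a disc, then $\Sigma$ meets the axis. So $\kappa=0$, and $rN\to0$ as $r\to0$,
which gives
\begin{equation}\label{eq:Nc}
N(r)=\frac{cr}{2\sigma}+\frac{\alpha^2r^3}{32\sigma}.
\end{equation}

\emph{Step 2: there are no cavities.}
Since $\Om$ is bounded and connected, one component $\Sigma_0$ of $\pa\Om$ encloses $\Om$.
Any other component $\Sigma$ lies inside $\Sigma_0$, and along it $\nu$ points into the
region bounded by $\Sigma$.

If the meridian of such a $\Sigma$ is a closed curve, bounding a planar region $S$, then
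\eqref{eq:meridian}, the divergence theorem and \eqref{eq:pprime} give
\[
0<\sigma\oint\frac{\sin^2\theta}{r}\,ds=\oint p\sin\theta\,ds
=-\int_Sp'(r)\,dr\,dx_3\le0,
\]
which is absurd. If the meridian is an arc, then the region inside $\Sigma_0$ meets the
axis, so the meridian of $\Sigma_0$ is an arc too. Both surfaces then have the same
function $N$, given by \eqref{eq:Nc}. Let $R_1$ and $R$ be the largest values of $r$ on
$\Sigma$ and $\Sigma_0$. Then $R_1<R$ and $|N(R_1)|=1$, whereas $|N|<1$ on $[0,R)$. This
contradiction shows that $\pa\Om=\Sigma_0$.

\emph{Step 3: the formulas.}
On the upper half of the meridian $\cos\theta>0$, so $F'=-N/\sqrt{1-N^2}$. At the largest
radius $R$ we have $F=0$ and $N=1$. This gives \eqref{eq:shape}. If $D$ is an annulus, then
$N=-1$ at its inner radius. If $D$ is a disc, then \eqref{eq:Nc} and $N(R)=1$ give
\eqref{eq:N}.

A solid torus is not convex. In case $(i)$, $\Om$ is convex if and only if $N$ is
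nondecreasing on $[0,R]$, that is, $N'(0)\ge0$, that is, $\alpha^2R^3\le32\sigma$.
Conversely, under this condition the function \eqref{eq:N} increases from $0$ to $1$ and
$N'(R)>0$, so the integral in \eqref{eq:shape} converges. The resulting surface is smooth
at the poles, because $N$ is an odd polynomial. It is $C^2$ across the equator, because the
meridian has continuous tangent and continuous curvature $N'(r)$. Its mean curvature
$N'+N/r$ equals $p/\sigma$ for a suitable $c$, so we obtain a solution of
\eqref{eq:steady}.
\end{proof}

\subsection{Toroidal drops in differential rotation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tori}}]
If $(\Om,u,p)$ solves \eqref{eq:steady} and $L>0$, then
\[
\big(L\Om,\ \pm L^{-1/2}u(\cdot/L),\ L^{-1}p(\cdot/L)\big)
\]
solves it with the same $\sigma$ and with vorticity parameter $\pm L^{-3/2}\alpha$. So it is
enough to find a solution with $R_0=1-\varepsilon$, $R=1+\varepsilon$ and $\kappa\ne0$ for
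some $\alpha\ne0$.

For $\tau\in[\frac12,2]$ take $\alpha=(\sigma\tau/\varepsilon)^{1/2}$ and $\kappa=\alpha/2$ in
\eqref{eq:up}. By \eqref{eq:pprime}, $p'=\sigma\tau W/\varepsilon$, where
$W(r):=(r+r^{-1})^2/(4r)$ satisfies $W(1)=1$. Since $c$ is free, the equation
$\sigma(rN)'=rp$ amounts to $(N'+N/r)'=\tau W/\varepsilon$. Put $r=1+\varepsilon s$ and
$N=s+\varepsilon\xi(s)$. This equation and the conditions $N(1\pm\varepsilon)=\pm1$ become
\[
\xi''+\frac{1+\varepsilon\xi'}{1+\varepsilon s}
-\frac{\varepsilon(s+\varepsilon\xi)}{(1+\varepsilon s)^2}=\tau W(1+\varepsilon s),
\qquad \xi(\pm1)=0.
\]
This linear problem is a regular perturbation of $\xi''=\tau-1$, $\xi(\pm1)=0$. For small
$\varepsilon$ it has a unique solution, which depends continuously on $(\varepsilon,\tau)$
in $C^2([-1,1])$. Write $\xi=(1-s^2)\eta$. Then $\eta$ depends continuously on
$(\varepsilon,\tau)$ in $C([-1,1])$, and $\eta=(1-\tau)/2$ at $\varepsilon=0$. For small
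$\varepsilon$ we have $N'>0$ and, uniformly in $s$ and $\tau$,
\[
1-N^2=(1-s^2)\big(1-2\varepsilon s\eta+O(\varepsilon^2)\big),\qquad
\frac{N}{\sqrt{1-N^2}}=\frac{s+\varepsilon\eta+O(\varepsilon^2)}{\sqrt{1-s^2}}.
\]
It follows that
\[
\frac1\varepsilon\int_{-1}^1\frac{N}{\sqrt{1-N^2}}\,ds\longrightarrow\frac\pi2(1-\tau)
\qquad\text{as }\varepsilon\to0.
\]
For each small $\varepsilon$ the integral is continuous in $\tau$, positive at
$\tau=\frac12$ and negative at $\tau=2$. We choose $\tau$ so that it vanishes.

The function $F$ in \eqref{eq:shape} is then zero at $r=1\pm\varepsilon$. It is strictly
concave because $N'>0$, so it is positive in between. The graphs of $\pm F$ form a simple
closed curve with continuous tangent and continuous curvature $N'(r)$. Rotating this curve
gives a $C^2$ torus with mean curvature $N'+N/r=p/\sigma$. Together with \eqref{eq:up}, the
enclosed region solves \eqref{eq:steady}.
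\end{proof}

\end{document}
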